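# Certifying A/B Tests under Unknown Interference with Increasing Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Online platforms release new treatments to a growing share of their users. It has been proposed to screen such a release for interference, and to trust the usual analysis if the screen finds nothing. We determine how much trust a screen can justify. Each of $n$ units may depend in an arbitrary way on up to $d$ unknown other units, and each of $K$ periods has an arbitrary time effect. From one gradual release, and without network data, we construct a confidence interval for the effect of the full launch that is valid in finite samples under all such interference. On sparse networks, when interference happens to be absent and $K\ge 8\sqrt d$, its length has order $\sigma\sqrt d/(\sqrt K\,n^{1/4})$, where $\sigma$ is the noise level. No experiment with $K$ periods achieves a smaller order, even if it is adaptive and may withdraw treatment. The interval widens when interference is present, and we show that for weak interference this widening is also optimal. Finally, order $\sqrt{d/\log n}$ periods are necessary and sufficient for any informative guarantee.

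## 1 Introduction

A new product feature is usually given to a small random group of users, then to larger groups, and finally to everyone. The quantity of interest is the *launch effect*, the change in the average outcome when all units are treated instead of none. It is commonly estimated by comparing the two arms at 50% allocation. When units affect one another, this comparison can be badly wrong.

Han, Li, Mao and Wu (2022) observed that the stages of a gradual release carry information about interference. They built permutation tests from these stages, and described a workflow in which an experiment that passes the tests is analyzed as if there were no interference. Their theorems control the probability of a false alarm. The workflow also needs the converse guarantee: an experiment that passes should have an accurate estimate. They do not prove such a guarantee, and they leave inference after screening as an open problem.

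In this work we give that guarantee under their time fixed effect model. We assume only that the unknown network is sparse, and we show that the guarantee has the best possible order.

### 1.1 A motivating example and our contribution

Suppose that unit $i$ has a set $N_i$ of $d$ neighbors, and that its outcome in period $k$ is
$$Y_{i,k}=a_i+bW_{i,k}+\frac Bd\sum_{j\in N_i}W_{j,k}+u_k+\epsilon_{i,k}.$$
The launch effect is $b+B$. Treated and control units receive the same expected spillover, so the difference in means stays near $b$ at every allocation $\pi$. Comparing it across stages reveals nothing. The population mean does gain $B\pi$ from spillovers, but this is confounded with the time effect $u_k$.

One trace of the spillover remains. Different units have different numbers of treated neighbors, so their spillovers are dispersed on the scale $B/\sqrt d$. With $K$ observations on each of $n$ units, such dispersion can be detected down to about $\sigma K^{-1/2}n^{-1/4}$. This suggests that a bias $B$ above $\sigma\sqrt d\,K^{-1/2}n^{-1/4}$ cannot go unnoticed.

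We prove that this holds for every form of neighborhood interference, including thresholds, high-order interactions, mixed signs and unbounded effects. Our results are as follows.

1. **A valid interval without the network (Theorem 1).** We give an interval for the launch effect that is centered at an adjusted 50% difference in means and is computed in time $O(nK)$. It comes with a screen. Under any interference in the model, the probability of passing the screen with a large estimation error is small.

2. **The optimal length (Theorem 2 and Corollary 1).** Let $\rho$ be the dispersion of the spillovers across units. For $K\ge8\sqrt d$, the interval has length of order at most
$$\sqrt d\left(\rho+\frac{\sigma}{\sqrt K\,n^{1/4}}\right),$$
without knowledge of $\rho$. When $\rho=0$, this is optimal among all adaptive designs. For $d\ge 40\log n$, it remains optimal when $\rho\le n^{-\varepsilon}\sigma\sqrt{d/K}$, and is optimal within a factor $\log n$ for all $\rho\le\sigma\sqrt{d/K}$. In particular, no screen can justify the classical $n^{-1/2}$ error bars.

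3. **The number of periods (Corollary 1).** With fewer than a constant times $\sqrt{d/\log n}$ periods, no design gives an interval of finite guaranteed length. With a larger constant, our interval has length polynomially small in $n$ when interference is absent.

### 1.2 Related work

Randomization tests for interference were developed by Aronow (2012), Athey et al. (2018) and Basse et al. (2019). Pouget-Abadie et al. (2019) instead compare two designs. Han et al. (2022), the closest work to ours, use a sequence of experiments. None of these works bounds the error of an estimate that passes the test. Gao et al. (2026) show that a single experiment cannot give a uniformly consistent test of an exposure mapping. Repeated observation under a time fixed effect model takes us outside their setting. Yanagi (2026) gives selective tests after a pretest for interference, but maintains the no-spillover assumption when the pretest does not reject. Our guarantee also covers the case in which the pretest misses the interference.

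Yu et al. (2022) and Cortez et al. (2022) estimate the launch effect without the network. They assume additive or low-degree polynomial outcomes, and their models have no unknown period effects. Boyarsky et al. (2023) use roll-outs to choose among specified interference models. Kandiros et al. (2026) develop minimax theory for arbitrary neighborhood interference when the network is observed. We know of no earlier informative interval for the launch effect that allows an unknown network, arbitrary neighborhood interference and arbitrary time effects together.

Several ingredients have precedents. Excess variance is used to identify social interactions by Glaeser et al. (1996) and Graham (2008). The rate $n^{-1/4}$ is familiar from honest confidence sets in regression (Li, 1989; Robins and van der Vaart, 2006). Our chain of likelihood ratios, and the spacing of our allocations, are related to path sampling (Gelman and Meng, 1998). The lower bounds use the mixture method (Ingster and Suslina, 2003) and moment matching (Lepski et al., 1999; Cai and Low, 2011).

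## 2 Problem Setup

There are $n$ units and $K$ periods. In period $k$ the experimenter chooses a treatment vector $W_k\in\{0,1\}^n$ and observes $Y_{1,k},\dots,Y_{n,k}$. A *design* is any randomized rule for choosing $W_k$ from the data of the earlier periods.

**Assumption 1 (Time fixed effect).** The outcomes are
$$Y_{i,k}=\alpha_i(W_k)+u_k+\epsilon_{i,k}(W_k).$$
The functions $\alpha_i$ and the numbers $u_k$ are fixed and unknown. The random functions $\epsilon_{i,k}(\cdot)$ are independent across $(i,k)$ and independent of the experimenter's randomization. Each $\epsilon_{i,k}(w)$ has mean zero and variance at most $\sigma^2$.

This is the time fixed effect model of Han et al. (2022), with a variance bound in place of identically distributed errors.

**Assumption 2 (Sparse interference).** There are sets $N_i\subseteq[n]\setminus\{i\}$ with $|N_i|\le d$ such that $\alpha_i(w)$ depends only on $w_i$ and $(w_j)_{j\in N_i}$. Each unit belongs to at most $D$ of these sets.

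Here $1\le d\le D\le n$ and $\sigma>0$. The experimenter knows the upper bounds $d$ and $\sigma$, but not the sets $N_i$. The launch effect is
$$\theta=\frac1n\sum_{i=1}^n\{\alpha_i(\mathbf 1)-\alpha_i(\mathbf 0)\}.$$

To describe increasing allocation, draw $U_1,\dots,U_n$ independently and uniformly from $[0,1]$, and put $W_i(t)=\mathbb 1\{U_i\le t\}$. For $t\le1/2$, define the spillovers on control and treated units by
$$S^0_i(t)=\alpha_i(0,W_{-i}(t))-\alpha_i(\mathbf 0),\qquad S^1_i(t)=\alpha_i(1,W_{-i}(1-t))-\alpha_i(\mathbf 1).$$
Their *dispersion* $\rho(\alpha)$ is given by
$$\rho(\alpha)^2=\max_{g\in\{0,1\}}\ \sup_{t\le1/2}\ \min_{c\in\mathbb R}\ \frac1n\sum_{i=1}^n\mathbb E\{S_i^g(t)-c\}^2 .$$
At $t=1/2$ every treatment vector has positive probability. Hence $\rho(\alpha)=0$ exactly when there is no interference, that is, when each $\alpha_i$ depends on $w_i$ alone.

Fix $\eta\in(0,1/10]$. We want an interval that is always valid and is short when interference is weak.

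**Definition 1.** Let $\ell^*(\rho)$ be the infimum of the finite $\ell$ for which some design and some interval satisfy the following two conditions, with $\inf\emptyset=\infty$.

- In every instance of Assumptions 1–2, the interval contains $\theta$ with probability at least $1-\eta$.
- In every such instance with $\rho(\alpha)\le\rho$, its length is at most $\ell$ with probability at least $1-\eta$.

This definition also covers screening. Suppose a screen passes with probability at least $1-\eta$ under no interference. Suppose also that, in every instance, it passes with estimation error above $\delta$ with probability at most $\eta$. Reporting the whole real line whenever the screen fails shows that $2\delta\ge\ell^*(0)$.

Throughout, $C$ denotes an absolute constant that may change from line to line, and $C_\eta$ a constant that depends only on $\eta$.

## 3 Bounding the effect of interference

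### 3.1 The allocation schedule

Let $L$ be a power of two with $8L\le K$. Set
$$r=\lfloor K/(8L)\rfloor,\qquad t_l=\frac{l^2}{2L^2}\quad(l=0,\dots,L),$$
so that $rL\ge K/16$ and $t_L=1/2$. A *block* is a run of $r$ periods with the same treatment vector $W(t)$. The release consists of

- $2L$ blocks at allocation $0$;
- two blocks at each of $t_1,\dots,t_L$;
- two blocks at each of $1-t_L,\dots,1-t_1$;
- $2L$ blocks at allocation $1$.

Leftover periods are not used. Treatment is never withdrawn, and the steps are smallest near 0% and 100%.

### 3.2 The interval and the screen

For $x\in\mathbb R^L$, write $|x|^2=L^{-1}\sum_lx_l^2$. For $q=0,\dots,\log_2L$, let $P_q$ split the coordinates into $2^q$ consecutive groups of equal size and replace each coordinate by its group average. Define
$$A=\frac1L\sum_{q=0}^{\log_2L}2^{-2q/3}P_q,\qquad \|x\|^2=x^\top Ax=\sum_q2^{-2q/3}|P_qx|^2 .$$
This norm favors deviations that persist over many allocations. Since $P_{\log_2L}$ is the identity,
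$$\|x\|^2\le3|x|^2,\qquad \|x\|_\infty\le L^{5/6}\|x\|. \tag{1}$$
With the absolute constants $c_0\le1\le C_0$ of Lemma 1 below, put
$$\gamma=\frac{c_0}{L^2}\,e^{-C_0d/L^2},\qquad \tau=\frac{1600\,\sigma^2}{K\sqrt{n\eta}} .$$
Note that $1/\gamma\ge\max(L^2,d)$.

> **Algorithm 1: Certifying an A/B test.**
>
> 1. Let $I_0=\{i:U_i>1/2\}$ and $I_1=[n]\setminus I_0$, with sizes $n_0,n_1$. If either is empty, flag interference and return $\mathbb R$.
> 2. For $i\in I_0$, $a\in\{1,2\}$ and $l\in[L]$, let $Z^a_{i,l}$ be the average outcome of $i$ in the $a$-th block at allocation $t_l$, minus its average in block $2l-2+a$ at allocation $0$. For $i\in I_1$, do the same with allocations $1-t_l$ and $1$. Use separate blocks at $1/2$ for the two groups.
> 3. With bars denoting averages over $I_g$, compute
> $$\widehat Q_g=\frac1{n_g}\sum_{i\in I_g}(Z_i^1-\bar Z^1)^\top A\,(Z^2_i-\bar Z^2),\qquad g=0,1 .$$
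> 4. Let $Y_i[t]$ be the average outcome of $i$ in the first block at allocation $t$. Compute
> $$\widehat\theta=\frac1n\sum_i(Y_i[1]-Y_i[0])-\frac1{n_0}\sum_{i\in I_0}(Y_i[\tfrac12]-Y_i[0])-\frac1{n_1}\sum_{i\in I_1}(Y_i[1]-Y_i[\tfrac12]).$$
> 5. Set $M=\max(\widehat Q_0,\widehat Q_1,\tau)$ and $R=30\sqrt{M/\gamma}$.
>
> **Output:** The interval $[\widehat\theta-R,\widehat\theta+R]$. The experiment *passes* if $M=\tau$. Otherwise interference is flagged.

After rearrangement, $\widehat\theta$ is the ordinary difference in means at 50%, adjusted for chance imbalance using the outcomes before and after the release. The statistic $\widehat Q_g$ measures how far units whose own treatment stayed fixed have moved apart. Multiplying two independent copies removes the noise variance from its expectation.

## 4 Validity of the procedure

**Theorem 1.** Suppose that Assumptions 1–2 hold and that $n\ge2200D/(\eta\gamma)$. With probability at least $1-\eta$, all of the following hold.

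(a) $|\widehat\theta-\theta|\le R$.

(b) $R\le30\gamma^{-1/2}\{12\rho(\alpha)/\sqrt\eta+\sqrt\tau\}$.

(c) If there is no interference, the experiment passes.

In particular, under any interference in the model,
$$\mathbb P\big(\text{the experiment passes and }|\widehat\theta-\theta|>30\sqrt{\tau/\gamma}\big)\le\eta .$$

The main step is to show that a spillover cannot imitate a time effect. Whatever a unit's response function is, its spillover path cannot stay close to a fixed nonzero curve.

**Lemma 1.** There are absolute constants $0<c_0\le1\le C_0$ with the following property. Let $U_1,\dots,U_d$ be independent and uniform on $[0,1]$, and let $V_l=(\mathbb 1\{U_j\le t_l\})_{j\le d}$. Let $f:\{0,1\}^d\to\mathbb R$ satisfy $f(\mathbf 0)=0$, and put $X=(f(V_1),\dots,f(V_L))$. Then, for every nonzero $v\in\mathbb R^L$,
$$\mathbb E\min\left\{\frac{\|X-v\|^2}{\|v\|_\infty^2},\,1\right\}\ge\gamma .$$

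*Proof.* Write $\lambda=d/L^2$. By scaling, we may assume that $\|v\|_\infty=|v_m|=1$ for some $m\in[L]$.

*Step 1: likelihood ratios.* Let $\Delta_l=t_l-t_{l-1}$. The likelihood ratio of the law of $V_{l-1}$ to that of $V_l$, evaluated at $V_l$, is
$$1+h_l=\prod_{j=1}^d\xi_{j,l},\qquad \xi_{j,l}=1-\frac{\Delta_l(V_{j,l}-t_l)}{t_l(1-t_l)} .$$
Each factor lies in $[0,2]$ and has mean one. Its variance is
$$c_l^2=\frac{\Delta_l^2}{t_l(1-t_l)}=\frac{(2-1/l)^2}{2L^2(1-t_l)}\le\frac4{L^2},$$
which increases with $l$. Taylor's theorem gives $\mathbb E\xi_{j,l}^{12}\le1+Cc_l^2$. Hence
$$\mathbb Eh_l=0,\qquad \mathbb Eh_l^2\le e^{4\lambda},\qquad(\mathbb Eh_l^{12})^{1/12}\le2e^{C\lambda}. \tag{2}$$

For $l\le l'$ we have $\operatorname{Cov}(V_{j,l},V_{j,l'})=t_l(1-t_{l'})$. It follows that $\mathbb E\xi_{j,l}\xi_{j,l'}=1+\kappa c_{l'}^2$, where
$$\kappa=\frac{2l-1}{2l'-1}\cdot\frac{1-t_{l'}}{1-t_l},\qquad 0\le1-\kappa\le\frac{2(l'-l)}{l'}+\frac{2(l'-l)}{L}\le\frac{4(l'-l)}{l'} .$$
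Therefore
$$\mathbb E(h_l-h_{l'})^2\le2\{(1+c_{l'}^2)^d-(1+\kappa c_{l'}^2)^d\}\le32\lambda e^{4\lambda}\,\frac{l'-l}{l'} . \tag{3}$$

*Step 2: a dual norm.* Put $P_{-1}=0$ and $\|y\|_*^2=\sum_q2^{2q/3}|(P_q-P_{q-1})y|^2$. We have $x^\top y=\sum_q(P_qx)^\top(P_q-P_{q-1})y$, so the Cauchy–Schwarz inequality gives
$$|x^\top y|\le L\|x\|\,\|y\|_* . \tag{4}$$

Let $h=(h_1,\dots,h_m,0,\dots,0)$. Fix $q\ge1$ and consider the $2^{q-1}$ groups averaged by $P_{q-1}$. If $l\le l'$ both lie in the $b$-th group, then $(l'-l)/l'\le1/b$. By (3), the expected empirical variance of $h$ in that group is at most $16\lambda e^{4\lambda}/b$, provided the group precedes the one containing $m$. By (2), it is at most $e^{4\lambda}$ in the group containing $m$. It is zero in later groups. Thus
$$\mathbb E|(P_q-P_{q-1})h|^2\le\mathbb E|h-P_{q-1}h|^2\le2^{1-q}e^{4\lambda}(1+16\lambda q).$$
Also $\mathbb E|P_0h|^2\le e^{4\lambda}$. Summing over $q$ gives
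$$\mathbb E\|h\|_*^2\le Ce^{5\lambda}. \tag{5}$$

*Step 3: truncation and telescoping.* Let $\tilde f$ be $f$ clipped to $[-2L^{5/6},2L^{5/6}]$, and let $\tilde X_l=\tilde f(V_l)$, so that $\tilde X_0=0$. A change of measure and $\mathbb Eh_l=0$ give
$$\mathbb E\tilde X_{l-1}-\mathbb E\tilde X_l=\mathbb E[(\tilde X_l-v_l)h_l].$$
Summing over $l\le m$ yields $v_m=-\mathbb E[(\tilde X_m-v_m)+(\tilde X-v)^\top h]$. Hence
$$1\le\mathbb E\big[\,|\tilde X_m-v_m|+|(\tilde X-v)^\top h|\,\big]. \tag{6}$$

Let $p=\mathbb E\min\{\|X-v\|^2,1\}$ and $G=\{\|X-v\|\le1\}$. On $G$, (1) shows that $\tilde X=X$. By (1), (4), (5) and Cauchy–Schwarz, $G$ contributes at most $Ce^{C\lambda}L\sqrt p$ to the right side of (6).

We have $\mathbb P(G^c)\le p$, and $\|\tilde X-v\|_\infty\le3L^{5/6}$ always. By Hölder's inequality and (2), $G^c$ contributes at most
$$3L^{5/6}\big(p+2Le^{C\lambda}p^{11/12}\big)\le Ce^{C\lambda}(L^2p)^{11/12}.$$
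So $1\le Ce^{C\lambda}\{(L^2p)^{1/2}+(L^2p)^{11/12}\}$, which implies $L^2p\ge c_0e^{-C_0\lambda}$. ∎

To pass from one unit to the population, we use the following form of the variance drop lemma (Madiman and Barron, 2007).

**Lemma 2.** Let $\zeta_1,\dots,\zeta_n$ be square-integrable functions of independent random variables, each of which enters at most $D+1$ of the functions. Then $\operatorname{Var}(\sum_i\zeta_i)\le(D+1)\sum_i\operatorname{Var}\zeta_i$.

*Proof.* Expand each $\zeta_i$ in its orthogonal Hoeffding decomposition. For each nonempty set of variables, at most $D+1$ of the functions have a nonzero component on that set. Apply Cauchy–Schwarz to the sum of these components, and then sum over the sets. ∎

For every unit $i$, define the spillover path $X_i^g=(S_i^g(t_1),\dots,S_i^g(t_L))$. Let
$$\bar X^g=\frac1{n_g}\sum_{i\in I_g}X_i^g,\qquad Q_g=\frac1{n_g}\sum_{i\in I_g}\|X_i^g-\bar X^g\|^2 .$$
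The next lemma bounds the mean spillover, which is confounded with time, by its dispersion, which is not.

**Lemma 3.** Under the conditions of Theorem 1, for each $g$, with probability at least $1-\eta/8$,
$$n_g\ge n/4\qquad\text{and}\qquad\|\bar X^g\|_\infty\le7\sqrt{Q_g/\gamma}.$$

*Proof.* Replacing each $U_i$ by $1-U_i$ and exchanging the treatment labels turns $g=1$ into $g=0$. So take $g=0$ and drop the superscript. Call a unit $j\in[n]$ *good* if
$$\sum_{i\in I_0}\|X_i-X_j\|^2\ge\frac{n\gamma}8\|X_j\|_\infty^2 .$$

Fix $j$ and condition on the variables $U$ indexed by $N_j$. This fixes $X_j=v$. If $v=0$, then $j$ is good, so assume $v\neq0$. At most $d(D+1)\le n/2$ units $i$ have $(\{i\}\cup N_i)\cap N_j\ne\emptyset$. For each of the other units, put
$$\zeta_i=\mathbb 1\{i\in I_0\}\min\{\|X_i-v\|^2/\|v\|_\infty^2,\,1\}.$$
The two factors are independent and are unaffected by the conditioning. Lemma 1, with dummy coordinates if $|N_i|<d$, gives $\mathbb E\zeta_i\ge\gamma/2$. Thus $\mu=\sum_i\mathbb E\zeta_i\ge n\gamma/4$. Since $0\le\zeta_i\le1$, Lemma 2 gives $\operatorname{Var}(\sum_i\zeta_i)\le(D+1)\mu$. By Chebyshev's inequality,
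$$\mathbb P(j\text{ is not good})\le\mathbb P\Big(\sum_i\zeta_i<\mu/2\Big)\le\frac{16(D+1)}{n\gamma}.$$

By the inequalities of Markov and Chebyshev, we have $n_0\ge n/4$ and fewer than $n/8$ units are not good, except with probability at most
$$\frac{128(D+1)}{n\gamma}+\frac4n\le\frac\eta8 .$$
At least half of the units $j\in I_0$ satisfy $\|X_j-\bar X\|^2\le2Q_0$. On the above event, one of them is good. For that unit,
$$\frac{n\gamma}8\|X_j\|_\infty^2\le n_0\big(Q_0+\|X_j-\bar X\|^2\big)\le3nQ_0 .$$
By (1) and $\gamma\le L^{-2}$, we get $\|\bar X\|_\infty\le\sqrt{24Q_0/\gamma}+L^{5/6}\sqrt{2Q_0}\le7\sqrt{Q_0/\gamma}$. ∎

**Lemma 4.** Suppose that $n\eta\ge32$, and condition on any $U$ for which $n_g\ge n/4$. With probability at least $1-\eta/8$,
$$|\widehat Q_g-Q_g|\le Q_g/2+\tau .$$

*Proof.* For $i\in I_g$, we have $Z_i^a=X_i^g+z^a+e_i^a$, where $z^a$ collects the time effects and is common to all units. Distinct blocks are used for all $(l,a)$. So the vectors $e_i^a$ are independent and centered, with covariance at most $2\sigma^2/r$ times the identity. Centering removes $z^a$, and
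$$\widehat Q_g-Q_g=\frac1{n_g}\sum_i(X_i^g-\bar X^g)^\top A(e_i^1+e_i^2)+\frac1{n_g}\sum_{i,i'}\Big(\mathbb 1\{i=i'\}-\frac1{n_g}\Big)(e_i^1)^\top Ae_{i'}^2 .$$
All the summands are centered and uncorrelated.

On the range of $P_q-P_{q-1}$, which has dimension $\max(1,2^{q-1})$, the eigenvalue of $A$ is at most $3\cdot2^{-2q/3}/L$. Thus $\|A\|_{\mathrm{op}}\le3/L$ and $\operatorname{tr}A^2\le27/L^2$. With $s^2=\sigma^2/(rL)\le16\sigma^2/K$, it follows that
$$\mathbb E(\widehat Q_g-Q_g)^2\le(12s^2Q_g+108s^4)/n_g .$$
Put $x=n_g\eta/8\ge n\eta/32\ge1$. By Chebyshev's inequality, with probability at least $1-\eta/8$,
$$|\widehat Q_g-Q_g|\le\sqrt{12s^2Q_g/x}+\frac{11s^2}{\sqrt x}\le\frac{Q_g}2+\frac{17s^2}{\sqrt x}\le\frac{Q_g}2+\tau .\qquad∎$$

*Proof of Theorem 1.* The time effects cancel in $\widehat\theta$, leaving
$$\widehat\theta-\theta=-\bar X^0_L+\bar X^1_L+e,$$
where $e$ is linear in the errors. Given $U$ with $n_0,n_1\ge n/4$, the term $e$ is centered and has standard deviation at most $5\sqrt2\,\sigma/\sqrt{rn}$. So, except with probability $\eta/8$,
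$$|e|\le80\sigma\sqrt{L/(Kn\eta)}\le2\sqrt{\tau/\gamma}. \tag{7}$$

Next, let the coordinates of $c^g\in\mathbb R^L$ be the minimizers in the definition of $\rho(\alpha)$ at $t_1,\dots,t_L$. If $n_g\ge n/4$, then (1) gives $Q_g\le(12/n)\sum_{i=1}^n|X_i^g-c^g|^2$. The right side has mean at most $12\rho(\alpha)^2$. Hence, for each $g$, except with a further probability $\eta/8$,
$$Q_g\le96\rho(\alpha)^2/\eta . \tag{8}$$

With probability at least $1-7\eta/8$, the bounds (7) and (8) and the conclusions of Lemmas 3 and 4 hold for both values of $g$. On this event, $Q_g\le2(\widehat Q_g+\tau)\le4M$. Therefore
$$|\widehat\theta-\theta|\le(14+14+2)\sqrt{M/\gamma}=R,$$
which proves (a). Also $\widehat Q_g\le3Q_g/2+\tau\le144\rho(\alpha)^2/\eta+\tau$, which proves (b) and (c). ∎

## 5 Optimality of the procedure

The lower bounds below hold for all designs. These may re-randomize, cluster the units, withdraw treatment, or adapt to past outcomes.

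**Theorem 2.** Let $n$ exceed a sufficiently large absolute constant, and let $D\ge40\log n$.

(a) For every $K$,
$$\ell^*(0)\ge\frac{\sigma\sqrt d}{4\sqrt K\,n^{1/4}} .$$

(b) If $K\le\frac1{70}\sqrt{d/\log n}$, then $\ell^*(0)=\infty$.

(c) If $d\ge40\log n$ and $\rho=\omega\sigma\sqrt{d/K}$ with $0<\omega\le1$, then
$$\ell^*(\rho)\ge\frac{\sqrt d\,\rho}{20m},\qquad m=\max\left\{2,\left\lceil\frac{3\log n}{\log(10/\omega)}\right\rceil\right\}.$$

*Proof.* Rescale so that $\sigma=1$, and take the errors to be standard normal. Write $\bar W_k$ for the treated fraction in period $k$. We begin with two reductions.

*Two priors.* Suppose that priors $\Pi_0$ and $\Pi_1$ satisfy the following conditions for some $\theta_0$ and $\delta>0$.

- With probability at least $0.95$ under $\Pi_0$, Assumption 2 holds, $\rho(\alpha)\le\rho$ and $\theta\le\theta_0$.
- With probability at least $0.95$ under $\Pi_1$, Assumption 2 holds and $\theta\ge\theta_0+\delta$.
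- For every design, the two laws of the data are within total variation distance $1/2$.

Take any interval as in Definition 1. Under $\Pi_0$, it has length at most $\ell$, meets $(-\infty,\theta_0]$ and meets $[\theta_0+\delta,\infty)$, with probability at least $1-3(0.15)-1/2>0$. Hence $\ell^*(\rho)\ge\delta$.

*Common shifts.* Under both priors, let the $u_k$ be independent $N(0,T^2)$ variables. Suppose we subtract from all outcomes in period $k$ a number $c_k$ that is determined by $W_k$ and the prior's draw of $\alpha$, including any latent variables, and that $|c_k|\le c$. Couple $u_k-c_k$ maximally with $u_k$, one period at a time. This shows that the law of the data changes by at most $Kc/T$ in total variation, which is negligible for large $T$. After the shifts are removed, we condition on $u$. A design that observes $Y+u$, for fixed $u$, is again a design. So it suffices to bound the distance by $1/4$, for every design, with $u=0$ and with shifts of our choice removed.

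For (a) and (b), let $\Pi_0$ put $\alpha=0$, and let $\mathbb P_0$ be the resulting law, in which the outcomes are pure noise. Under $\Pi_1$, each unit $i$ draws a list $J_i$ of $d'=\lceil d/2\rceil$ independent uniform elements of $[n]$. Let $F_i(w)$ be the average of $w_j$ over this list. By the Chernoff bound, Assumption 2 fails with probability at most $ne^{-D/18}\le1/n$.

*Proof of (a).* Under $\Pi_1$, let $\alpha_i(w)=BF_i(w)$, so that $\theta=B$. Choose $B$ so that
$$a:=\frac{KB^2}{4d'}=\frac1{24\sqrt n}.$$
Then $B\ge\sqrt d/(4\sqrt K\,n^{1/4})$.

Remove the shifts $B\bar W_k$. A unit with list $J$ now has the signal $x=x(J)\in\mathbb R^K$, where $x_k=B\{F(W_k)-\bar W_k\}$. Write $\mathbb E_J$ for the average over $J$ with the data held fixed. Under $\mathbb E_J$, each $x_k$ is centered and sub-Gaussian with variance proxy $a/K$. By Jensen's inequality over $k$,
$$\mathbb E_Jx=0,\qquad \mathbb E_J\|x\|_2^2\le a,\qquad\mathbb E_Je^{6\|x\|_2^2}\le(1-12a)^{-1/2}. \tag{9}$$

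Let $Y_i\in\mathbb R^K$ be the outcomes of unit $i$, and put
$$\psi_i(x)=\exp(x^\top Y_i-\|x\|_2^2/2),\qquad \Lambda_i=\mathbb E_J\psi_i(x).$$
The design contributes the same factors to both likelihoods. So the law $\mathbb P_1$ of the data under $\Pi_1$ has density $\prod_i\Lambda_i$ with respect to $\mathbb P_0$. Let $\mathbb E^{(i)}$ refer to the law with density $\prod_{i'\ne i}\Lambda_{i'}$, under which unit $i$ has no signal. Then
$$\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le\sum_i(\mathbb E_1\Lambda_i-1)=\sum_i(\mathbb E^{(i)}\Lambda_i^2-1).$$

Under this law, $Y_{i,k}$ is standard normal given $W_k$ and the past. Hence $\mathbb E^{(i)}\psi_i(y)=1$ for any bounded $y$ whose $k$-th coordinate is a function of $W_k$. Let $x'$ be the signal of an independent list $J'$. Since $\psi_i(x+x')=\psi_i(x)\psi_i(x')e^{-x^\top x'}$ and $1-e^{-z}\le z$,
$$\begin{aligned}\mathbb E^{(i)}\Lambda_i^2-1&=\mathbb E^{(i)}\mathbb E_{J,J'}\big[\psi_i(x)\psi_i(x')(1-e^{-x^\top x'})\big]\\&\le\mathbb E^{(i)}\big\|\mathbb E_J[\psi_i(x)\,x]\big\|_2^2\ =\ \mathbb E^{(i)}\big\|\mathbb E_J[(\psi_i(x)-1)\,x]\big\|_2^2\\&\le a\,\mathbb E^{(i)}\mathbb E_J(\psi_i(x)-1)^2 .\end{aligned}$$
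The last two steps use (9).

Finally, $\psi_i(x)^2=\psi_i(4x)^{1/2}e^{3\|x\|_2^2}$. By Cauchy–Schwarz and (9),
$$\mathbb E^{(i)}\mathbb E_J(\psi_i(x)-1)^2\le(1-12a)^{-1/4}-1\le5a .$$
Thus $\mathrm{KL}(\mathbb P_1\|\mathbb P_0)\le5na^2=5/576$. By Pinsker's inequality, the total variation distance is below $1/4$.

*Proof of (b).* Under $\Pi_1$, draw $t^*$ uniformly from $[1/4,3/4]$ and let $\alpha_i(w)=B\,\mathbb 1\{F_i(w)\ge t^*\}$. Again $\theta=B$. Remove the shifts $B\,\mathbb 1\{\bar W_k\ge t^*\}$. The two experiments can now be coupled so that they agree until, for some $i$ and $k$,
$$\mathbb 1\{F_i(W_k)\ge t^*\}\ne\mathbb 1\{\bar W_k\ge t^*\}.$$
The probability of this event can be computed under $\mathbb P_0$, where the data are independent of $t^*$ and the lists. With probability at least $0.9$, we have $|\bar W_k-t^*|\ge1/(40K)$ for all $k$. By Hoeffding's inequality, the distance is therefore at most
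$$0.1+nK\exp\{-d/(1600K^2)\}\le0.1+1/n .$$
Since $B$ is arbitrary, $\ell^*(0)=\infty$.

*Proof of (c).* Put $b=\rho/(10\sqrt d)$. Bernstein's inequality states that $|p'(0)|\le m\max_{[-1,1]}|p|$ for every polynomial $p$ of degree at most $m$. So the function $x$ is at distance at least $1/m$ from the span of $1,x^2,\dots,x^m$ in $C[-1,1]$.

By the Hahn–Banach and Riesz theorems, there is a signed measure of total variation one that annihilates this span and gives $x$ an integral of at least $1/m$. Normalize its positive and negative parts and rescale them to $[-b,b]$. This gives probability measures $\nu_1$ and $\nu_0$ with equal moments of orders $2,\dots,m$, such that the mean of $\nu_1$ exceeds that of $\nu_0$ by at least $2b/m$.

For $s\in[0,1]$, let $\nu_s=(1-s)\nu_0+s\nu_1$. Under the prior $\Pi_s$, each unit independently receives a Poisson$(d/2)$ number of independent links $(j,\beta)$, with $j$ uniform on $[n]$ and $\beta\sim\nu_s$. Let $\alpha_i(w)$ be the sum of $\beta w_j$ over the links of $i$. Put $\mu_s=(d/2)\int\beta\,d\nu_s$, so that $\mu_1-\mu_0\ge db/m$.

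We check the conditions on $\Pi_0$ and $\Pi_1$.

- The numbers of links leaving and entering each unit are Poisson$(d/2)$. So Assumption 2 fails with probability at most $2ne^{-d/6}$.
- The launch effect has mean $\mu_s$ and variance at most $db^2/(2n)$. It lies within $db/(4m)$ of $\mu_s$ except with probability $8m^2/(nd)$. So we may take $\delta=db/(2m)=\sqrt d\rho/(20m)$.
- Let $\beta_{ij}$ be the total weight of the links from $i$ to $j$, and let $\bar\mu=\mathbb E\sum_{j\ne i}\beta_{ij}$. Taking $c=\pm t\bar\mu$ in the definition of $\rho(\alpha)$ gives
$$\rho(\alpha)^2\le\frac1{4n}\sum_i\Big\{\sum_{j\ne i}\beta_{ij}^2+\Big(\sum_{j\ne i}\beta_{ij}-\bar\mu\Big)^2\Big\}.$$
The right side has prior mean at most $db^2/2=\rho^2/200$. So $\rho(\alpha)\le\rho$ with probability at least $0.995$.

It remains to compare the laws of the data. Remove the shifts $\mu_s\bar W_k$, and let $\mathbb E_s$ refer to the resulting experiment. Write $w_j=(W_{j,1},\dots,W_{j,K})$ and $\bar w=n^{-1}\sum_jw_j$. The density of the data with respect to $\mathbb P_0$ is $\prod_i\Lambda_i(s)$, where
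$$\Lambda_i(s)=\mathbb E_{\mathrm{links}}\,\psi_i(x),\qquad x=\sum_{(j,\beta)}\beta w_j-\mu_s\bar w .$$
For fixed data, $\psi_i$ and its gradient are bounded. Differentiating the Poisson series term by term gives
$$\Lambda_i'(s)=\frac d{2n}\sum_j\int\mathbb E_{\mathrm{links}}\big[\psi_i(x+\beta w_j)-\psi_i(x)-\beta w_j^\top\nabla\psi_i(x)\big]\,d(\nu_1-\nu_0)(\beta).$$

Let $\phi$ be any function of the data with values in $[0,1]$. Define
$$G_{ijs}(z)=\mathbb E_s\big[\phi\,\exp\big(z\,w_j^\top\epsilon_i-z^2\|w_j\|_2^2/2\big)\big],\qquad z\in\mathbb C,$$
where $\epsilon_i\in\mathbb R^K$ is the error vector of unit $i$. For real $z$, the exponential has mean one, also under adaptive designs, and $\mathbb E_s|w_j^\top\epsilon_i|\le\sqrt K$. So Fubini's theorem applies, and
$$\mathbb E_{s=1}\phi-\mathbb E_{s=0}\phi=\frac d{2n}\sum_{i,j}\int_0^1\!\!\int\big[G_{ijs}(\beta)-G_{ijs}(0)-\beta G_{ijs}'(0)\big]\,d(\nu_1-\nu_0)(\beta)\,ds .$$

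Each $G_{ijs}$ is entire. Since $\|w_j\|_2^2\le K$, it satisfies $|G_{ijs}(z)|\le e^{K(\operatorname{Im}z)^2/2}$. By Cauchy's estimate, its $q$-th Taylor coefficient has modulus at most $(eK/q)^{q/2}$, which is at most $K^{q/2}$ for $q\ge3$. The terms of orders $2,\dots,m$ integrate to zero. As $b\sqrt K=\omega/10$, the remaining terms sum in absolute value to at most $(\omega/10)^m$. Hence the total variation distance is at most $dn(\omega/10)^m\le1/n$. ∎

We now combine the two theorems.

**Corollary 1.** Let $n$ be sufficiently large in terms of $\eta$, and let $D\ge40\log n$.

(a) Suppose that $K\ge8\sqrt d$ and $dD\le n/C_\eta$. Then, with constants depending only on $\eta$,
$$\ell^*(0)\asymp\frac{\sigma\sqrt d}{\sqrt K\,n^{1/4}} .$$

(b) Suppose in addition that $d\ge40\log n$. For every fixed $\varepsilon>0$ and all $\rho\le n^{-\varepsilon}\sigma\sqrt{d/K}$,
$$\ell^*(\rho)\asymp\sqrt d\left(\rho+\frac\sigma{\sqrt K\,n^{1/4}}\right),$$
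with constants depending only on $\eta$ and $\varepsilon$. For all $\rho\le\sigma\sqrt{d/K}$, the two sides agree within a factor $C_\eta\log n$.

(c) Suppose that $D\le n^{2/5}$. If $K\le\frac1{70}\sqrt{d/\log n}$, then $\ell^*(0)=\infty$. If $K\ge\max\{8,C\sqrt{d/\log n}\}$, then $\ell^*(0)\le C_\eta\sigma n^{-1/10}$.

All the upper bounds are attained by Algorithm 1, with $L$ the largest power of two not exceeding $\min(\sqrt d,K/8)$.

*Proof.* If $K\ge8\sqrt d$, then $\sqrt d/2<L\le\sqrt d$, so $1/\gamma\le Cd$. Theorem 1 gives the upper bounds in (a) and (b). The lower bounds follow from Theorem 2(a), Theorem 2(c) and $\ell^*(\rho)\ge\ell^*(0)$. Here $m\le2+3/\varepsilon$ when $\omega\le n^{-\varepsilon}$, and $m\le C\log n$ always.

The first claim in (c) is Theorem 2(b). For the second, note that $d/L^2\le4+256d/K^2$. If the constant in the condition on $K$ is large enough, then $1/\gamma\le CL^2n^{1/10}$. So $D/\gamma\le Cn^{9/10}$, and Theorem 1 applies. Since $L/\sqrt K\le d^{1/4}\le n^{1/10}$, the length is at most $C_\eta\sigma n^{1/20+1/10-1/4}=C_\eta\sigma n^{-1/10}$. ∎

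## 6 Discussion

**Screening before the launch.** Algorithm 1 uses the whole release, and this cannot be avoided without further assumptions. Suppose a design never treats more than a fraction $1-2\log(4nK)/d$ of the units. With the random lists of Theorem 2, take $\alpha_i(w)=B\,\mathbb 1\{F_i(w)=1\}$. With probability at least $3/4$, no unit ever has its whole list treated, so the data look like those from $\alpha=0$. Since $B$ is arbitrary, no finite length can be guaranteed. The first half of our schedule is still useful on its own. Lemmas 3 and 4 with $g=0$ bound the spillover on the control group at every stage up to 50%.

**Serial dependence and carryover.** We keep the assumptions of Han et al. (2022) that errors are independent over time and that treatments do not carry over. Both are used in Lemma 4. Lemmas 1–3 concern only the randomization. Under another error model, any valid upper confidence bound for $Q_g$ would still bound the mean spillover.

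**Strong interference.** For $\rho$ close to $\sigma\sqrt{d/K}$, our bounds differ by a logarithmic factor. For larger $\rho$, the interval remains valid, but we do not determine the optimal length. In that range individual links may become detectable, and it may be better to estimate the spillovers than to bound them.

**Constants.** Our results identify optimal orders. The constants come from crude moment bounds and are too conservative for direct use, and we report no numerical study. A sharper calibration of $\gamma$ and $\tau$ would be needed to run the procedure on a platform.
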